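\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PIdeg}{\operatorname{PIdeg}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
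\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Uniform boundedness of the PI degree of Artin--Schelter regular algebras\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}
\noindent\textbf{Abstract}\quad
We prove that the PI degree of a noetherian PI Artin--Schelter regular algebra of dimension at most four, defined over a number field, is bounded in terms of the degree of that field alone. No classification is used, and nothing is assumed about generators or relations. Hence a single standard identity decides whether such an algebra is PI. In dimension three the statement contains Merel's theorem on torsion of elliptic curves. In every dimension we deduce the analogous bound from the torsion conjecture for abelian varieties. The proofs rest on a uniform bound for Galois-invariant Brauer classes on log Fano pairs, obtained from the minimal model program.
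\medskip

\noindent\textbf{Keywords}\quad Artin--Schelter regular algebra $\cdot$ Polynomial identity $\cdot$ PI degree $\cdot$ Brauer group $\cdot$ Log Fano pair $\cdot$ Uniform boundedness

\medskip

\noindent\textbf{Mathematics Subject Classification}\quad Primary 16R20 $\cdot$ 16E65 $\cdot$ Secondary 14F22 $\cdot$ 14E30 $\cdot$ 11G05

\section{Introduction}

Zhang and Zhang built twenty-six families of Artin--Schelter regular algebras of dimension four out of double Ore extensions, and asked which of them satisfy a polynomial identity \cite{ZZ09}. G\'omez and Venegas \cite{GV} answered this one family at a time. Whenever a family has PI members, their criterion says that certain expressions in the parameters are roots of unity, and the orders of these roots govern the PI degree; for example $\PIdeg\mathbb R(h)=4\ord(h^2)$. In dimension three, Artin, Tate and Van den Bergh \cite{ATV2} had shown that a regular algebra generated in degree one is finite over its center exactly when the automorphism of its point scheme has finite order. There, torsion points of elliptic curves appear next to the roots of unity.

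One would like to know what controls the PI property of an arbitrary regular algebra. In dimension four there is no complete list to go through; see \cite{Class} for recent progress. The obvious invariants do not decide the matter either. Finite order of the determinant of a double extension is not enough \cite{GV}, and neither is finite order of the automorphism of the point scheme \cite{StV}.

We prove that the arithmetic part of the pattern is general. Say that a field has \emph{degree at most $m$} if it is an extension of degree at most $m$ of $\QQ(t_1,\dots,t_r)$ for some $r\ge0$. Number fields of degree at most $m$ are examples. Every regular algebra in characteristic zero is finitely presented, so it is defined over such a field for some $m$.

\begin{theorem}\label{thm:A}
For every $m$ there is an integer $c(m)$ with the following property. Let $A$ be a noetherian Artin--Schelter regular algebra of dimension at most four over a field of degree at most $m$. If $A$ is PI, then $\PIdeg A\le c(m)$. Equivalently, $A$ is PI if and only if it satisfies the standard identity $s_{2c(m)}$.
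\end{theorem}

The generators of $A$ may have any degrees, and the bound does not depend on the Hilbert series. In particular, only finitely many PI degrees occur among all noetherian regular algebras of dimension four over $\QQ$. It also follows that the PI question can be decided by an algorithm over any fixed number field (Corollary~\ref{cor:decide}), and that in a generically non-PI family the PI members of bounded degree are not Zariski dense (Corollary~\ref{cor:family}). The constant $c(m)$ is not made explicit.

Already in dimension three, Theorem~\ref{thm:A} contains Merel's theorem \cite{Merel} (Remark~\ref{rem:merel}), which is one of the inputs of our proof. The \emph{torsion conjecture} is its analogue for abelian varieties: the order of a rational torsion point on an abelian variety of dimension $g$ over a number field of degree at most $m$ should be bounded in terms of $g$ and $m$. It is open for $g\ge2$; see \cite{GaoGu}. We show that it is the only missing ingredient in higher dimension.

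\begin{theorem}\label{thm:B}
Assume the torsion conjecture. Then for all $d$ and $m$, the PI degree of a noetherian PI Artin--Schelter regular algebra of dimension $d$ over a field of degree at most $m$ is bounded in terms of $d$ and $m$.
\end{theorem}

Both theorems come from a statement about Brauer groups. For a Brauer class $\alpha$ of a function field, write $e_D(\alpha)$ for the order of its residue along a prime divisor $D$.

\begin{theorem}\label{thm:C}
Fix $n$ and $m$, and suppose that $n\le3$ or that the torsion conjecture holds. There is an integer $c>0$ with the following property. Let $(Y,B)$ be a log Fano pair of dimension $n$ over a field $\kk$ of degree at most $m$. Let $\alpha\in\Br\kb(Y)$ be Galois invariant, and assume that every prime divisor $D$ has coefficient at least $1-1/e_D(\alpha)$ in $B$. Then $c\alpha=0$.
\end{theorem}

Galois invariance cannot be dropped, as the symbols $(x,y)_N$ on $\PP^2$ show. Note also that the pairs $(Y,B)$ do not form a bounded family, and that $\alpha$ may be ramified along exceptional divisors over $Y$ without leaving any trace in $B$.

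The closest earlier result on Brauer groups is due to Bright and Lyczak \cite{BL}, who used Merel's theorem to bound the Brauer group of the complement of a smooth anticanonical curve in a del Pezzo surface. Studying an order through a log structure on its center goes back to Chan and Kulkarni \cite{CK} and Chan and Ingalls \cite{CI}. For regular PI algebras the key facts are due to Stafford and Van den Bergh \cite{SVdB} and to Ingalls and Yasuda \cite{IY}. Our induction over Mori fiber spaces follows the strategy used by Prokhorov and Shramov \cite{PS} for finite groups of birational maps, and it depends on Birkar's theorems \cite{Bir1,Bir2}. The main work is to show that a ramified class descends to the base of a fibration with its ramification still controlled by a log Fano boundary.

The fibers of a Mori fiber space are studied in Section~\ref{sec:fibers}, cyclic covers in Section~\ref{sec:covers}, and Brauer classes in Section~\ref{sec:brauer}, where Theorem~\ref{thm:C} is proved. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:PI}, and Section~\ref{sec:conseq} contains the corollaries.

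\section{Preliminaries}\label{sec:prelim}

From now on $\kk$ is a field of degree at most $m$, $\kb\subset\CC$ is an algebraic closure, and $\Gamma=\operatorname{Gal}(\kb/\kk)$. Varieties are geometrically integral, and $\overline X=X\otimes_\kk\kb$. Prime divisors are those of $\overline X$, and singularities are tested on $\overline X$. Boundaries are $\QQ$-divisors defined over $\kk$. We write $q(X)$ for the irregularity of a smooth projective model of $X$.

A number is \emph{bounded} if it has a bound depending only on $m$, on the dimension, and on the other constants fixed in the statement at hand. An extension of $\kk$ of bounded degree is again a field of bounded degree, so such extensions are harmless. Throughout we put $\eta=9/20$; what matters is that $2/5<\eta<1/2$.

\subsection{Torsion and residues}

\begin{lemma}\label{lem:torsion}
The roots of unity in $\kk$, and the $\kk$-rational torsion points of elliptic curves, have bounded order. Under the torsion conjecture the same holds for abelian varieties of bounded dimension.
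\end{lemma}

\begin{proof}
The algebraic closure of $\QQ$ in $\kk$ has degree at most $m$, which settles roots of unity. The field $\kk$ is the function field of an integral scheme that is finite of degree at most $m$ over an open subset of $\mathbb A^r_\QQ$. Every nonempty open subset of that scheme has a closed point of degree at most $m$. An abelian variety over $\kk$ with a point of order $e$ spreads out, and specializes to one over a number field of degree at most $m$ with a point of order $e$. Now apply \cite{Merel}, or the conjecture.
\end{proof}

We write $H^1(-)$ for \'etale cohomology with coefficients in $\QQ/\ZZ$. For a prime divisor $D$ on a normal variety $X$ there is a residue map $\partial_D\colon\Br\kb(X)\to H^1(\kb(D))$, compatible with the action of $\Gamma$. We use four standard facts \cite[Chapters 1 and 3]{CTS}, \cite{BO}.
\begin{enumerate}
\item[(R1)] On a smooth variety $\overline U$, a Brauer class, a class in $H^1$ or a finite cover that is unramified at every prime divisor is defined, respectively \'etale, on all of $\overline U$.
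\item[(R2)] If $f\colon X\to S$ is dominant and $D$ lies over the prime divisor $P$ with multiplicity $\mu$, then $\partial_D(f^*\beta)=\mu\,(\partial_P\beta)|_{\kb(D)}$.
\item[(R3)] If $\alpha$ is unramified outside a reduced divisor $\Theta$ and $D$ is a component of $\Theta$, then $\partial_D\alpha\in H^1(D\cap\overline X_{\reg}\cap\Theta_{\reg})$.
\item[(R4)] For a field $L$ of characteristic zero, a class in $\Br L(z)$ that is unramified on $\mathbb A^1_L$ comes from a unique class in $\Br L$.
\end{enumerate}

\subsection{Mori fiber spaces}

We follow the terminology of \cite{KM,Kol}. A projective pair $(X,B)$ is \emph{log Fano} if it is klt and $-(K_X+B)$ is ample; then $X$ is \emph{of Fano type}. It is enough that $-(K_X+B)$ be nef and big. Varieties of Fano type are rationally connected \cite{Zhang}. We call a projective pair $(X,C)$ \emph{Calabi--Yau} if it is lc and $K_X+C\sim_\QQ0$. A contraction $f\colon X\to S$ is an \emph{$\varepsilon$-Fano fibration} if $X$ is $\varepsilon$-lc, $-K_X$ is $f$-ample and $\dim S<\dim X$.

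The minimal model program of \cite{BCHM} is available over $\kk$, being the $\Gamma$-equivariant program over $\kb$; see \cite{Prok}. We also need two theorems of Birkar.
\begin{enumerate}
\item[(B1)] \cite[Theorem 1.1]{Bir2} The $\varepsilon$-lc Fano varieties $F$ of dimension at most $n$ form a bounded family. So for some $j=j(n,\varepsilon)$ the divisor $-jK_F$ is very ample and of bounded degree.
\item[(B2)] \cite[Theorems 1.7 and 1.8]{Bir1} Let $X$ be of Fano type over $S$, over an algebraically closed field, with $\dim X\le n$. Let $(X,\Delta)$ be lc with $-(K_X+\Delta)$ nef over $S$, and let each coefficient of $\Delta$ either lie in a fixed finite set of rationals or have the form $1-1/j$. Then near any point of $S$ there is $C\ge\Delta$ with $(X,C)$ lc and $N(K_X+C)\sim0$, where $N$ depends only on $n$ and the finite set.
\end{enumerate}

\begin{lemma}\label{lem:mmp}
Let $(Y,B)$ be log Fano of positive dimension and let $0<\varepsilon<1$. There is an $\varepsilon$-Fano fibration $f\colon X\to S$ over $\kk$, with $X$ birational to $Y$, of Fano type and $\QQ$-factorial over $\kk$, and there is a klt Calabi--Yau pair $(X,C)$ with the following property. Every prime divisor of $X$ with coefficient at most $1-\varepsilon$ in $C$ is a divisor of $Y$, and its coefficient in $B$ is at most its coefficient in $C$.
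\end{lemma}

\begin{proof}
Adding to $B$ a general $\QQ$-divisor equivalent to $-(K_Y+B)$ gives a klt Calabi--Yau pair $(Y,C_Y)$. The exceptional divisors of log discrepancy less than $\varepsilon$ for this pair form a finite $\Gamma$-stable set. Let $Y_1\to Y$ be a $\QQ$-factorial model extracting exactly these \cite[Corollary 1.4.3]{BCHM}. The crepant pullback $C_1$ of $C_Y$ is effective. So is that of $(1-\lambda)C_Y+\lambda B$ for small $\lambda>0$, which shows that $Y_1$ is of Fano type. For $E$ exceptional over $Y_1$ the log discrepancies satisfy $a(E,Y_1,0)\ge a(E,Y_1,C_1)\ge\varepsilon$, so $Y_1$ is $\varepsilon$-lc. Since $K_{Y_1}\sim_\QQ-C_1$ is not pseudoeffective, a $K_{Y_1}$-MMP ends with a Mori fiber space $X\to S$. The program preserves being $\varepsilon$-lc and of Fano type. Let $C$ be the pushforward of $C_1$.
\end{proof}

Let $(X,C)$ be lc, $f\colon X\to S$ a contraction and $P$ a prime divisor of $S$. We write $t_P$ for the largest $t$ such that $(X,C+tf^*P)$ is lc over the generic point of $P$. If $D$ lies over $P$ with multiplicity $\mu$, then
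\begin{equation}\label{eq:lct}
\operatorname{coeff}_DC+\mu\,t_P\le1 .
\end{equation}

\begin{lemma}\label{lem:base}
Let $X$ be of Fano type, $(X,C)$ Calabi--Yau, $f\colon X\to S$ a contraction and $0<\theta<1$. There is a log Fano pair $(S,B_S)$ such that $t_P\ge1-\theta$ for every $P$ whose coefficient in $B_S$ is at most $\theta$.
\end{lemma}

\begin{proof}
Let $(X,B)$ be log Fano. Take an ample $\QQ$-divisor $H$ on $S$ such that $-(K_X+B)-f^*H$ is ample, and a general $\QQ$-divisor $G$ in this class. For small $\lambda>0$ the boundary $C_\lambda=(1-\lambda)C+\lambda(B+G)$ is klt, and $K_X+C_\lambda\sim_\QQ-\lambda f^*H$. Only finitely many $P$ have $t_P<1-\theta$. Each of these strict inequalities is witnessed by one divisor over $X$, so it persists for $C_\lambda$.

By the canonical bundle formula \cite{Kaw,Ambro} there is a resolution $\nu\colon S^+\to S$ with
\[
-\lambda\nu^*H\sim_\QQ K_{S^+}+B^++M^+,
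\]
where $M^+$ is nef and $B^+$ is the discriminant of $C_\lambda$. The sub-pair $(S^+,B^+)$ is klt, and $\nu_*B^+$ is effective, with coefficient $1-t_P(C_\lambda)$ at $P$. The class $M^++\frac\lambda2\nu^*H$ is nef and big, so it contains an effective $G^+$ such that $(S^+,B^++G^+)$ is still klt. Put $B_S=\nu_*(B^++G^+)$. Then $(S,B_S)$ is klt and $K_S+B_S\sim_\QQ-\frac\lambda2H$. All choices are made in linear systems defined over $\kk$, so they can be made over $\kk$.
\end{proof}

\begin{lemma}\label{lem:round}
For every $n$ there is an integer $M\ge2$ with the following property. Let $X$ be of Fano type and $\QQ$-factorial over $\kk$, with $\dim X\le n$. Let $(X,C_0)$ be Calabi--Yau, and let $\Theta$ be a reduced divisor over $\kk$ with $(1-1/M)\Theta\le C_0$. Then there is a Calabi--Yau pair $(X,C)$ with $\Theta\le C$.
\end{lemma}

\begin{proof}
Let $N$ be given by (B2) for the coefficients $1-1/j$, and take $M>N$ and $\Delta=(1-1/M)\Theta$. On a small $\QQ$-factorialization of $\overline X$ run an MMP for $-(K_X+\Delta)\sim_\QQ C_0-\Delta\ge0$. On the final model this divisor is nef, and the pair given by $\Delta$ is lc because the one given by $C_0$ is. The boundary provided by (B2) pulls back to $C\ge\Delta$ on $\overline X$, with $(\overline X,C)$ lc and $N(K_X+C)\sim0$ \cite[6.1]{Bir1}. As $NC$ is integral and $M>N$, we have $C\ge\Theta$. So the linear system $|-N(K_X+\Theta)|$ has a member $G$ with $(\overline X,\Theta+G/N)$ lc. This is an open condition on $G$, so some member defined over $\kk$ satisfies it.
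\end{proof}

\section{The fibers of a Fano fibration}\label{sec:fibers}

\subsection{The general fiber}

\begin{lemma}\label{lem:general}
\begin{enumerate}
\item[(i)] Let $f\colon X\to S$ be an $\varepsilon$-Fano fibration with $\dim X\le n$, $(X,C)$ Calabi--Yau, and $\Theta$ a reduced divisor with $\eta\Theta\le C$. Let $s$ be a general closed point or the generic point of $S$. Then $X_s$ embeds, over the residue field of $s$, in a projective space of bounded dimension, and $X_s$ and $\Theta_s$ have bounded degree. Over $\CC$, the spaces
\[
(X_s)_{\reg}\setminus\Theta_s\qquad\text{and}\qquad(X_s)_{\reg}\cap(\Theta_s)_{\reg}
\]
have only finitely many homeomorphism types.
\item[(ii)] On a variety of Fano type of dimension at most $n$, the closed points of bounded degree are Zariski dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Embed $X_s$ by $H=-jK_{X_s}$, as in (B1). With $a=\dim X_s$ we have $\eta\,\Theta_s\cdot H^{a-1}\le C_s\cdot H^{a-1}=H^a/j$. So the pairs $(X_s,\Theta_s)$ lie in finitely many algebraic families. These are topologically locally trivial after a finite stratification of the base \cite[Corollaire 5.1]{Ver}.

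(ii) Linear sections show that a projective variety of degree $e$ has a dense set of points of degree at most $e$. Apply Lemma~\ref{lem:mmp} with $\varepsilon=1/2$. The base is of Fano type by Lemma~\ref{lem:base}, so the claim follows from (i) by induction on the dimension.
\end{proof}

\begin{lemma}\label{lem:brfiber}
Let $F$ be the generic fiber, over $L=\kb(S)$, of an $\varepsilon$-Fano fibration with $\dim X\le n$, and let $U=F_{\reg}$. The kernel and the cokernel of $\Br L\to\Br U$ have bounded exponent.
\end{lemma}

\begin{proof}
The variety $U$ has a point of bounded degree, which takes care of the kernel. Embed $\overline L$ in $\CC$. The complex variety $U_\CC$ has one of finitely many homeomorphism types. Let $W\to F_\CC$ be a resolution that is an isomorphism over $U_\CC$, such that the complement $E$ of $U_\CC$ is a normal crossing divisor. As $W$ is rationally connected, $\Pic W=H^2(W,\ZZ)$, and so its quotient $\Pic U_\CC$ is finitely generated.

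By \cite[Theorem 5.1]{GKKP} there are no nonzero $2$-forms on $U_\CC$. Hence $H^0(W,\Omega^2(\log E))=0$, and this is the step $F^2$ of the Hodge filtration on $H^2(U_\CC)$. All weights of $H^2(U_\CC)$ are at least two, so by Hodge symmetry it is purely of type $(1,1)$. It is therefore the image of $H^2(W)$, and is spanned by divisor classes. The Kummer sequence now gives
\[
\Br U_\CC\cong H^3(U_\CC,\ZZ)_{\mathrm{tors}},\qquad \operatorname{rk}\Pic U_\CC=b_2(U_\CC),\qquad(\Pic U_\CC)_{\mathrm{tors}}\cong H^1(U_\CC).
\]
So $\Br U_{\overline L}$ has bounded order, and $\Pi=\Pic U_{\overline L}$ has bounded rank and torsion. By Minkowski's theorem $\operatorname{Gal}(\overline L/L)$ acts on $\Pi$ through a group of bounded order, whence $H^1(L,\Pi)$ has bounded exponent. The units on $U_{\overline L}$ are constant, since $F\setminus U$ has codimension at least two. By the Hochschild--Serre spectral sequence, the cokernel is then an extension of a subgroup of $\Br U_{\overline L}$ by a subgroup of $H^1(L,\Pi)$.
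\end{proof}

\subsection{Degenerate fibers}

A residue on the base can become trivial on a component of a fiber only through its multiplicity or through an extension of constants. The next lemma bounds that extension. Its degree is what Birkar calls the Stein degree. Bounds of this kind, and the use of toroidal models to obtain them, are due to Birkar and Qu \cite{BQ}; we include a proof of the case we need.

\begin{lemma}\label{lem:stein}
Let $\varepsilon=1/M$, and let $f\colon X\to S$ be an $\varepsilon$-Fano fibration over $\CC$ with $\dim X\le n$. Let $P$ be a prime divisor of $S$ such that $(X,\varepsilon f^*P)$ is lc over the generic point of $P$, and let $D$ be a prime divisor of $X$ dominating $P$. Then the algebraic closure of $\CC(P)$ in $\CC(D)$ has bounded degree over $\CC(P)$.
\end{lemma}

\begin{proof}
Let $R=\OO_{S,P}$, with fraction field $L$ and residue field $\kappa$. After shrinking $S$, (B2) gives $C\ge\varepsilon f^*P$ with $(X,C)$ lc and $N(K_X+C)\sim0$, where $N$ is bounded. In particular $a(D,X,C)<1$. As in Lemma~\ref{lem:general}, the generic fiber $F$ and $\Supp C_F$ have bounded degree. So $(F,\Supp C_F)$ is the fiber, over an $L$-point of $T$, of one of finitely many fixed families $(\mathcal F,\mathcal C)\to T$.

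By \cite[Theorem 1.1]{ADK} and \cite[Proposition 4.4]{AK}, such a family is birational to an equidimensional toroidal morphism
\[
h\colon(W,\Sigma)\to(T^+,\Lambda)
\]
of projective strict toroidal embeddings, where $T^+$ is smooth and $W\setminus\Sigma$ is isomorphic to an open subset of $\mathcal F\setminus\mathcal C$. By noetherian induction on $T$ we may assume that $T\subseteq T^+\setminus\Lambda$, and that for every $t\in T$ the fiber $W_t$ is birational to $\mathcal F_t$, with $W_t\setminus\Sigma_t$ open in $\mathcal F_t\setminus\mathcal C_t$. Only finitely many morphisms $h$ occur.

Our $L$-point extends to a map $\Spec R\to T^+$. Give $\Spec R$ its standard log structure, and let $W_R$ be the pullback of $W$ in the category of fine and saturated log schemes. It is log smooth over $R$, hence log regular \cite[Theorem 8.2]{Kato}, and it is the normalization of $W\times_{T^+}\Spec R$. Its toroidal boundary $\Sigma_R$ is the union of the closed fiber and the closure of $\Sigma_L$. The divisor $K_{W_R}+\Sigma_R$ is Cartier, and the pair $(W_R,\Sigma_R)$ is lc.

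Let $C_W$ be the crepant transform of $C$ on $W_R$. It is supported on $\Sigma_R$ and its coefficients are at most one, so $C_W\le\Sigma_R$. Therefore
\[
0\le a(D,W_R,\Sigma_R)\le a(D,X,C)<1 .
\]
This log discrepancy is an integer, so it is zero and $D$ is a toroidal valuation. Its center is the closure of a stratum $G$ of the closed fiber, and $\CC(D)$ is purely transcendental over $\CC(G)$. It remains to bound the number of geometric components of $G$ over $\kappa$.

Since $h$ is equidimensional, it maps each cone of $W$ onto a cone of $T^+$. Hence $G$ dominates, with finite fibers, a component of the intersection of a stratum of $W$ with the fiber $W_\kappa$. The number of geometric components of such intersections is bounded, because $h$ is one of finitely many morphisms. Finally, a general linear projection gives a finite map $W_R\to\PP^{\dim F}_R$ of bounded degree that factors through $W\times_{T^+}\Spec R$. Its target is normal, so the number of points in its geometric fibers is at most its degree. Thus the geometric fibers of $G\to W_\kappa$ have a bounded number of points, and the lemma follows.
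\end{proof}

\section{Cyclic covers}\label{sec:covers}

This is the only section in which arithmetic is used.

\begin{lemma}\label{lem:onefiber}
Let $V$ be a smooth variety over $\kk$ such that $H_1(V(\CC),\ZZ)$ has rank at most $b$ and torsion subgroup of order at most $b$. Suppose that $q(V)\le1$ or that the torsion conjecture holds. Then $H^1(\overline V)^\Gamma$ has bounded exponent.
\end{lemma}

\begin{proof}
Let $G$ be the semi-abelian Albanese variety of $V$. It is defined over $\kk$, and is an extension of an abelian variety $J$ of dimension $q(V)\le b/2$ by a torus of dimension at most $b$. The quotient of $\pi_1^{\mathrm{ab}}(\overline V)$ by its torsion is the Tate module of $G$; see \cite{SS}. So if $\psi\in H^1(\overline V)^\Gamma$, then $b!\,\psi$ is an invariant character of this Tate module.

By Minkowski's theorem the torus splits over an extension of bounded degree, and we replace $\kk$ by it. An invariant character of order $e$ of $\widehat\ZZ(1)^r$ exists only if $\kk$ contains the $e$th roots of unity. By Lemma~\ref{lem:torsion}, a bounded multiple of $\psi$ therefore factors through the Tate module of $J$. If that multiple has order $e$, it is a surjection $J[e]\to\ZZ/e$ of $\Gamma$-modules, where $\Gamma$ acts trivially on $\ZZ/e$. The quotient of $J$ by its kernel has a $\kk$-point of order $e$, so $e$ is bounded by Lemma~\ref{lem:torsion}.
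\end{proof}

\begin{lemma}\label{lem:descent}
Let $S$ be of Fano type of dimension at most $n$, and let $V\to S$ be a dominant morphism from a smooth variety, whose general fiber is homeomorphic to a member of a fixed finite list. Suppose that the components of the general fiber have $q\le1$ or that the torsion conjecture holds. Let $S'$ be the normalization of $S$ in the algebraic closure of $\kk(S)$ in $\kk(V)$. Then $S'\to S$ has bounded degree, and a bounded multiple of any $\psi\in H^1(\overline V)^\Gamma$ is the pullback of a class in $H^1(\kb(S'))^\Gamma$.
\end{lemma}

\begin{proof}
The degree is the number of components of the general fiber. Shrink $S$ so that $S'$ is smooth and $V\to S'$ is smooth and topologically locally trivial, with connected fibers. By Lemma~\ref{lem:general}(ii), $S'$ still has a closed point $s'$ of bounded degree. The restriction of $\psi$ to the geometric fiber over $s'$ is invariant under the Galois group of $\kk(s')$, so by Lemma~\ref{lem:onefiber} it is killed by a bounded integer $c$. The exact sequence
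\[
\pi_1(V_{s'}(\CC))\to\pi_1(V(\CC))\to\pi_1(S'(\CC))\to1
\]
shows that $c\psi$ is the pullback of a unique class on $\overline{S'}$. By uniqueness, that class is $\Gamma$-invariant.
\end{proof}

\begin{proposition}\label{prop:H1}
Let $(Y,B)$ be log Fano of dimension at most $n$, let $Y'\to Y$ be a finite surjective morphism of degree at most $r$ from a normal variety, and let $\psi\in H^1(\kb(Y'))^\Gamma$. Suppose that $Y'\to Y$ and $\psi$ are unramified over every prime divisor whose coefficient in $B$ is at most $\eta$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] the torsion conjecture is true;
\item[(b)] $Y'=Y$;
\item[(c)] $q(Y')\le1$, and either $\dim Y\le1$, or $\dim Y=2$ and $r\le2$.
\end{enumerate}
Then the order of $\psi$ is bounded in terms of $n$, $m$ and $r$.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$; in dimension zero $\psi=0$. Take $f\colon X\to S$ and $C$ from Lemma~\ref{lem:mmp} with $\varepsilon=1/2$. Let $\Theta$ be the sum of the prime divisors with coefficient greater than $\eta$ in $C$, and let $V$ be the normalization of $X_{\reg}\setminus\Theta$ in $\kk(Y')$. By (R1), $V$ is \'etale over $X_{\reg}\setminus\Theta$ and $\psi\in H^1(\overline V)$.

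The general fiber of $V\to S$ is a covering space of degree at most $r$ of $(X_s)_{\reg}\setminus\Theta_s$. By Lemma~\ref{lem:general}(i) it has one of finitely many homeomorphism types, since fundamental groups of varieties are finitely generated. In case (b) it has $q=0$. In case (c), if $S$ is a point, it is birational to $Y'$. Otherwise $X_s=\PP^1$, and $\Theta_s$ has at most four points because $5\eta>2$; a cover of degree at most two branched there has components of genus at most one. So Lemma~\ref{lem:descent} applies in all cases. A bounded multiple of $\psi$ comes from some $\psi'\in H^1(\kb(S'))^\Gamma$, where $S'\to S$ has degree at most $r$.

Take $(S,B_S)$ from Lemma~\ref{lem:base} with $\theta=\eta$, and let $P$ have coefficient at most $\eta$ in $B_S$. Then $t_P\ge1-\eta>1/2$. By \eqref{eq:lct}, a divisor $D$ over $P$ has multiplicity one and is not in $\Theta$. Let $E$ be the cyclic extension of $\kb(S')$ defined by $\psi'$. The field $E\otimes_{\kb(S)}\kb(X)$ lies in the extension of $\kb(Y')$ defined by $\psi$, so it is unramified over $D$. Every valuation of $E$ over $P$ extends to a valuation of this field over $D$. Since ramification indices multiply, $E$ is unramified over $P$.

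Thus $S'\to S$ and $\psi'$ satisfy the ramification hypothesis for $(S,B_S)$. Conditions (a), (b) and (c) are inherited; for (c), note that $\dim S\le1$ and $q(S')\le q(Y')$. By induction $\psi'$ has bounded order, and so does $\psi$.
\end{proof}

\section{Brauer classes on log Fano pairs}\label{sec:brauer}

\subsection{Boundary divisors in dimension at most three}

The following lemma is the reason why Merel's theorem suffices for $n\le3$.

\begin{lemma}\label{lem:irreg}
Let $X$ be of Fano type over $\CC$ with $\dim X\le3$, let $(X,C)$ be Calabi--Yau, and let $D$ have coefficient one in $C$. Then $q(D)\le1$.
\end{lemma}

\begin{proof}
For $\dim X\le2$ this is adjunction, so let $\dim X=3$. Replace $X$ by a $\QQ$-factorial dlt modification; it is of Fano type, by the argument in Lemma~\ref{lem:mmp}. Then $D$ is normal, and adjunction gives a Calabi--Yau pair $(D,C_D)$. Its crepant pullback $(\widetilde D,\widetilde C)$ to the minimal resolution has $\widetilde C\ge0$. Suppose that $q=q(D)\ge2$.

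If $\widetilde C\ne0$, then $\widetilde D$ is birationally ruled over a curve of genus $q$. Push $\widetilde C$ forward to a divisor $C'\equiv-K$ on a $\PP^1$-bundle over this curve. If the bundle has no curve of negative square, then $8(1-q)=K^2=C'^2\ge0$, which is false. If $\sigma$ is a curve of negative square, its coefficient in $C'$ is at most one, so $(K+\sigma)\cdot\sigma=(\sigma-C')\cdot\sigma\le0$. Then $\sigma$ has genus at most one and dominates the base, which is again impossible.

So $\widetilde C=0$, and $\widetilde D$ is an abelian surface. It has no curves to contract, hence $D=\widetilde D$, $C_D=0$ and $(K_X+D)|_D\equiv0$. A log Fano boundary on $X$ gives $-K_X\sim_\QQ bD+G+H$, with $b<1$, $H$ ample, and $G\ge0$ not containing $D$. Then $(1-b)D|_D\equiv(G+H)|_D$. This class is ample, because effective divisors on an abelian surface are nef. So $D$ is nef and big, and Kawamata--Viehweg vanishing with Serre duality gives $H^2(X,\OO_X(-D))=0$. Since $H^1(X,\OO_X)=0$, we get $H^1(D,\OO_D)=0$, a contradiction.
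\end{proof}

\subsection{The bound}

Fix $n$, take $M$ from Lemma~\ref{lem:round}, and put $\varepsilon=1/M$. If $\alpha$ is as in Theorem~\ref{thm:C}, then $M!\,\alpha$ is unramified at every prime divisor with coefficient at most $1-\varepsilon$. So Theorem~\ref{thm:C} follows from the next statement.

\begin{proposition}\label{prop:H2}
Suppose that $n\le3$ or that the torsion conjecture holds. Let $(Y,B)$ be log Fano of dimension at most $n$, and let $\alpha\in(\Br\kb(Y))^\Gamma$ be unramified at every prime divisor with coefficient at most $1-\varepsilon$ in $B$. Then $\alpha$ has bounded order.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$; in dimension zero $\alpha=0$. Take $f\colon X\to S$ from Lemma~\ref{lem:mmp}, and let $\Theta$ be the sum of the prime divisors with coefficient greater than $1-\varepsilon$ in the boundary given there. Then $\alpha$ is unramified outside $\Theta$. By Lemma~\ref{lem:round} there is a Calabi--Yau pair $(X,C)$ with $\Theta\le C$. The thresholds $t_P$ below refer to this pair.

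\emph{Horizontal residues.} Let $D$ be a component of $\Theta$ that dominates $S$, and let $\chi=\partial_D\alpha$. We claim that $\chi$ has bounded order. By Lemma~\ref{lem:general}(i) the number of such components is bounded, so for this claim we may assume that $D$ is defined over $\kk$. Put $V=D\cap X_{\reg}\cap\Theta_{\reg}$. By (R3), $\chi\in H^1(\overline V)^\Gamma$.

The general fiber of $V\to S$ is a union of components of $(X_s)_{\reg}\cap(\Theta_s)_{\reg}$. If $n\le3$, these have $q\le1$, by Lemma~\ref{lem:irreg} applied to $(X_s,C_s)$. So by Lemmas~\ref{lem:general}(i) and~\ref{lem:descent}, a bounded multiple of $\chi$ is the pullback of some $\psi\in H^1(\kb(S'))^\Gamma$. Here $S'\to S$ is the Stein factorization of $D^\nu\to S$, with $D^\nu$ the normalization of $D$, and it has bounded degree.

Take $(S,B_S)$ from Lemma~\ref{lem:base} with $\theta=\eta$. Let $P$ have coefficient at most $\eta$ in $B_S$, so that $t_P>1/2$, and let $P'$ be a prime divisor of $S'$ over $P$. Choose a prime divisor $G$ of $D^\nu$ dominating $P'$. The pair $(X,C+t_Pf^*P)$ is lc over the generic point of $P$, so adjunction to $D^\nu$ gives
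\[
\operatorname{coeff}_G\Diff_{D^\nu}(C-D)+t_P\cdot\operatorname{mult}_G\bigl(f^*P|_{D^\nu}\bigr)\le1 .
\]
Hence $G$ has multiplicity one over $P$, and its coefficient in the different is less than $1/2$. That coefficient is at least $1/2$ if $X$ or $D$ is singular along the image of $G$, or if another component of $\Theta$ contains it \cite[Theorem 3.36 and Section 4.1]{Kol}. So the generic point of $G$ lies in $V$, and $\chi$ is unramified at $G$. As $G$ has multiplicity one over $P$, both $S'\to S$ and $\psi$ are unramified at $P'$.

We can now apply Proposition~\ref{prop:H1} to $S'\to S$. If $n\le3$, its condition (c) holds. Indeed $q(S')\le q(D)\le1$ by Lemma~\ref{lem:irreg}, and if $\dim S=2$ then $X_s=\PP^1$ and $\deg\Theta_s\le2$, so $S'\to S$ has degree at most two. Thus $\psi$ and $\chi$ have bounded order, as claimed.

\emph{Descent to the base.} After multiplying $\alpha$ by a bounded integer, it is unramified at every divisor that dominates $S$. By (R1) it lies in the Brauer group of the smooth locus of the generic fiber. By Lemma~\ref{lem:brfiber}, after a further bounded multiplication $\alpha=f^*\beta$ with $\beta\in\Br\kb(S)$. For $\gamma\in\Gamma$ the class $\gamma\beta-\beta$ lies in the kernel of $f^*$, which has bounded exponent. Multiplying once more, we may assume that $\beta$ is $\Gamma$-invariant.

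\emph{Residues on the base.} Take a new pair $(S,B_S)$ from Lemma~\ref{lem:base}, now with $\theta=1-\varepsilon$. Let $P$ have coefficient at most $1-\varepsilon$ in $B_S$, so that $t_P\ge\varepsilon$, and let $D$ lie over $P$ with multiplicity $\mu$. By \eqref{eq:lct}, $\mu\le M$ and $D$ is not a component of $\Theta$. So (R2) gives
\[
0=\partial_D\alpha=\mu\,(\partial_P\beta)|_{\kb(D)} .
\]
This says that the cyclic extension of $\kb(P)$ defined by $\mu\,\partial_P\beta$ lies in $\kb(D)$. Its degree is bounded by Lemma~\ref{lem:stein}, which applies because $(X,\varepsilon f^*P)$ is lc over the generic point of $P$. Hence the order of $\partial_P\beta$ is bounded, independently of $P$.

A bounded multiple of $\beta$ therefore satisfies the hypothesis of the proposition on $(S,B_S)$. By induction $\beta$ has bounded order, and so does $\alpha$.
\end{proof}

\section{The PI degree}\label{sec:PI}

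Let $A$ be a noetherian PI Artin--Schelter regular algebra of dimension $d$ over $\kk$. If $d\le1$ it is commutative, so we assume $d\ge2$. Put $\overline A=A\otimes_\kk\kb$, and let $Z=Z(A)\otimes_\kk\kb$ be its center. By Stafford and Zhang \cite{SZ}, $A$ is finite over its center, and $\overline A$ is a domain and a maximal order. Moreover $Z$ is a normal affine domain of dimension $d$, and $\overline A$ is a maximal Cohen--Macaulay $Z$-module. Let $\alpha\in\Br Q(Z)$ be the class of the division algebra $Q(\overline A)$. It is $\Gamma$-invariant, and its index is $\PIdeg A$.

Let $Y=\Proj Z(A)$ and $L=\kb(Y)$. Then $Q(Z)=L(z)$, where $z\in Q(Z(A))$ is homogeneous of least positive degree. We rescale the grading of $Z$ so that $\deg z=1$. The prime divisors $D$ of $Y$ correspond to the homogeneous prime divisors $\widehat D$ of $\Spec Z$. The ramification locus of $\overline A$ is stable under the action of $\mathbb G_m$, so $\alpha$ can only ramify along the $\widehat D$. Let $e_D$ be the order of $\partial_{\widehat D}\alpha$, and $\mu_D$ the multiplicity of $\widehat D$ over $D$. Put
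\[
B=\sum_D\Bigl(1-\frac1{\mu_De_D}\Bigr)D .
\]

\begin{lemma}\label{lem:logfano}
The pair $(Y,B)$ is log Fano.
\end{lemma}

\begin{proof}
Ingalls and Yasuda \cite{IY}, building on \cite{SVdB}, proved the following. If an affine prime algebra over an algebraically closed field of characteristic zero is a maximal Cohen--Macaulay module over its center $Z$, and has global dimension $\dim Z$, then $\bigl(\Spec Z,\sum(1-1/e_{\mathfrak p})\mathfrak p\bigr)$ is klt. Here $e_{\mathfrak p}$ is the ramification index at the height one prime $\mathfrak p$. For a maximal order it equals the order of the residue. So $(\Spec Z,\Delta)$ is klt, with $\Delta=\sum(1-1/e_D)\widehat D$.

Choose $r$ such that the Veronese subring $Z^{(r)}$ is generated by $Z_r$. It is normal, so $\Spec Z^{(r)}$ is the affine cone over $\overline Y$ for an ample line bundle. The finite map $\pi\colon\Spec Z\to\Spec Z^{(r)}$ has ramification index $\mu_D$ along $\widehat D$, and is unramified along all other divisors. By the Hurwitz formula, $K+\Delta=\pi^*(K+\widehat B)$, where $\widehat B$ is the cone over $B$. Hence $(\Spec Z^{(r)},\widehat B)$ is klt \cite[Proposition 5.20]{KM}. By \cite[Lemma 3.1]{Kol}, this means that $(Y,B)$ is log Fano.
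\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The class $\alpha$ is unramified at all closed points of $\Spec L[z^{\pm1}]$. Let $\chi\in H^1(L)^\Gamma$ be its residue at $z=0$.

Suppose that $D$ has coefficient at most $\eta$ in $B$. Then $\mu_D=e_D=1$. Multiplying $z$ by an element of $L$, which does not change $\chi$, we can make it a unit along $\widehat D$. Then $\widehat D$ is the divisor $D\times\mathbb A^1$ of $\overline Y\times\mathbb A^1$, and $\alpha$ is unramified along it. By (R3), $\chi$ is unramified at $D$. So Proposition~\ref{prop:H1}(b) shows that $c_1\chi=0$ for a bounded integer $c_1$.

By (R4), $c_1\alpha$ is the pullback of a unique, and hence $\Gamma$-invariant, class $\alpha_1\in\Br L$. The field $\kb(\widehat D)$ is purely transcendental over $\kb(D)$, so by (R2) the order of $\partial_D\alpha_1$ divides $\mu_De_D$. Therefore Theorem~\ref{thm:C} applies to $(Y,B)$ and $\alpha_1$, with $n=d-1$. For $d\le4$ it applies unconditionally. We conclude that the order of $\alpha$ is bounded in terms of $d$ and $m$.

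The field $Q(Z)$ has transcendence degree $d$ over $\kb$, so it is a $C_d$ field containing all roots of unity. By Matzri's theorem \cite{Matzri}, the index of a Brauer class over such a field is bounded in terms of $d$ and the order of the class. So $\PIdeg A$ is bounded. The last assertion of Theorem~\ref{thm:A} is the Amitsur--Levitzki theorem.
\end{proof}

\section{Consequences}\label{sec:conseq}

\begin{corollary}\label{cor:decide}
Fix a number field $\kk$. There is an algorithm which, given a finite graded presentation of a noetherian Artin--Schelter regular $\kk$-algebra $A$ of dimension at most four, decides whether $A$ is PI and, if so, computes its PI degree.
\end{corollary}

\begin{proof}
Let $c=c([\kk:\QQ])$. Each graded piece of $A$ can be computed by linear algebra. Run two searches in parallel. The first looks for monomials on which $s_{2c}$ does not vanish. The second looks for homogeneous central elements $z_1,\dots,z_j$ of positive degree such that $A/(z_1,\dots,z_j)$ is finite-dimensional; this is detected by vanishing in as many consecutive degrees as the largest degree of a generator.

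By Theorem~\ref{thm:A}, the first search stops exactly when $A$ is not PI. By \cite{SZ}, the second stops exactly when $A$ is PI. In that case it also gives finitely many generators of $A$ as a module over its center. The PI degree is the least $e$ such that $s_{2e}$ vanishes on these generators.
\end{proof}

\begin{corollary}\label{cor:family}
Let $T$ be a variety over $\kk$, and let $\mathcal A$ be a graded $\OO_T$-algebra whose components are vector bundles. Suppose that its fibers at closed points are noetherian Artin--Schelter regular algebras of dimension at most four, and that its generic fiber is not PI. Then for every $r$, the closed points $t$ of degree at most $r$ for which $\mathcal A_t$ is PI are not Zariski dense in $T$.
\end{corollary}

\begin{proof}
The identity $s_{2c(rm)}$ is multilinear, so it holds in $\mathcal A_t$ exactly when certain maps of vector bundles vanish at $t$. This defines a closed subset of $T$, which misses the generic point. By Theorem~\ref{thm:A} it contains all the points in question.
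\end{proof}

Under the torsion conjecture, both corollaries hold in every fixed dimension, with the same proofs.

\begin{remark}\label{rem:merel}
The three-dimensional case of Theorem~\ref{thm:A} implies Merel's theorem. Let $E$ be an elliptic curve over $\kk$ with a rational point of order $e>3$, let $\sigma$ be the translation by this point, and let $\mathcal L=\OO_E(3\cdot0)$. The triple $(E,\sigma,\mathcal L)$ defines a noetherian regular $\kk$-algebra of dimension three \cite{ATV1}, which is PI \cite{ATV2}. It maps onto the twisted homogeneous coordinate ring of the triple, whose PI degree is $e$. Hence $e\le c(m)$.
\end{remark}

For $d\ge5$ our bound remains conditional, because the varieties to which Lemma~\ref{lem:onefiber} is applied may have irregularity greater than one.

\begin{question}
Which abelian varieties occur in this way for regular algebras? In particular, does the conclusion of Theorem~\ref{thm:B} imply the torsion conjecture? And which PI degrees occur in dimension four over $\QQ$?
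\end{question}

\end{document}
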